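\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\rsig}{s_{rat}}
\DeclareMathOperator{\csig}{s_{rel}}
\DeclareMathOperator{\ehk}{e_{HK}}
\newcommand{\length}{\lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ul}{\underline}
\newcommand{\pow}[2]{(#1)^{\oplus #2}}
\renewcommand{\geq}{\geqslant}
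\renewcommand{\leq}{\leqslant}

\begin{document}

\title{A short proof of the $\m$-adic continuity of F-rational signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13D40, 13H10, 14B05}

\begin{abstract}
De Stefani and Smirnov proved that the F-rational signature of a reduced
quotient of an F-finite Cohen--Macaulay local ring by a regular sequence
depends continuously on the sequence, and deduced that F-rationality is
$\m$-adically stable. We give a short proof that uses Nakayama's lemma and
additivity of length in place of separable Noether normalizations and
discriminants. We also show that the quotient need not be reduced.
\end{abstract}

\maketitle

\section{Introduction}

The equations of a singularity are often known only up to terms of high order.
For an isolated hypersurface singularity nothing is lost, by a theorem of
Samuel \cite{Samuel}. In general, terms of arbitrarily high order can change
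the isomorphism class, and one looks instead for invariants that change
little or not at all. For instance, Srinivas and Trivedi
\cite{SrinivasTrivedi} showed that the Hilbert function of a quotient of a
Cohen--Macaulay local ring $(R,\m)$ by a regular sequence is unaffected by
$\m$-adically small perturbations of the sequence.

In positive characteristic, Polstra and Smirnov \cite{PolstraSmirnov} proved
that the Hilbert--Kunz multiplicity, although not locally constant, is
continuous at reduced quotients of F-finite Cohen--Macaulay rings. De Stefani
and Smirnov \cite[Theorem~A, Theorem~3.8, Corollary~3.9]{DS} proved the same
for the F-rational signature $\rsig$ of Hochster and Yao \cite{HochsterYao}
and for its relative version $\csig$ \cite{SmirnovTucker}, and concluded that
F-rationality survives small perturbations. We give a simpler proof of their
theorem, in the following form, which has no reducedness hypothesis.

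\begin{Theoremx}[see Theorem~\ref{continuity} and Corollary~\ref{stability}]
\label{main}
Let $(R,\m)$ be an F-finite Cohen--Macaulay local ring of characteristic
$p>0$, and let $\ul{x}=x_1,\ldots,x_c\in\m$ be a regular sequence. There is a
constant $D$ such that, for all $N\gg0$ and all $\ul\delta\in\pow{\m^N}{c}$,
\[
\left|\rsig(R/(\ul x+\ul\delta))-\rsig(R/(\ul x))\right|\leq \frac DN,
\]
and likewise for $\csig$. If $R/(\ul x)$ is F-rational, then so is
$R/(\ul x+\ul\delta)$ once $N$ is large enough.
\end{Theoremx}

As in \cite{PolstraSmirnov,DS}, the task is to show that Hilbert--Kunz
functions converge at a rate independent of the perturbation. For this,
\cite{DS} relies on the proof of \cite[Theorem~3.5]{PolstraSmirnov}. There one
completes $R$, obtains a generically separable Noether normalization $A$ of
$R/(\ul x)$ from the Cohen--Gabber theorem, and lifts its coefficient field to
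$R$. One then shows that the discriminant of $B=R/(\ul x+\ul\delta)$ over $A$
varies continuously, so that $B$ remains generically separable. By a lemma of
Hochster and Huneke the discriminant multiplies $B^{1/p}$ into $B[A^{1/p}]$,
and this yields two exact sequences, one for an upper and one for a lower
bound. Cox-Steib's extension beyond Cohen--Macaulay rings \cite{CoxSteib} also
goes through discriminants.

Two observations replace these steps. First, any generic basis of
$F_*(R/(\ul x))$ gives the upper bound. The constant in that bound is the
colength of a submodule of $F_*R$, and by Nakayama's lemma this submodule does
not move when $\ul x$ is perturbed (Lemma~\ref{upper}). We never need to know
that the perturbed ring is reduced. Second, the lower bound follows from the
upper bound. The relevant normalized Hilbert--Kunz function is one of finitely
many functions with constant sum, none of which can increase by much; so none
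can decrease by much (Proposition~\ref{uniform}).

The tools themselves are well known. For a single ring, the upper bound is the
standard estimate of Hilbert--Kunz theory \cite{Monsky,Tucker}, and Polstra and
Tucker \cite{PolstraTucker} apply it to general sequences of ideals satisfying
$I_e^{[p]}\subseteq I_{e+1}$. Colon ideals are the usual way to express
differences of Hilbert--Kunz functions, as in \cite{HunekeLeuschke}. The use of
Nakayama's lemma is a module version of \cite[Lemma~1]{SrinivasTrivedi}, which
is applied in \cite{PolstraSmirnov} to a parameter ideal containing the
discriminant; see also \cite[Section~2]{CoxSteib}. Our contribution is the way
these tools are combined. No earlier result on perturbations is used in the
proof.

\section{General estimates for perturbed Hilbert--Kunz functions}
\label{estimates}

This section contains the uniform convergence estimate. All rings are
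Noetherian of prime characteristic $p$, the letter $q$ ranges over
$1,p,p^2,\ldots$, and $\length$ denotes length. We write $F_*W$ for a module
$W$ with scalars restricted along Frobenius. For an ideal $I$ of finite
colength in a $d$-dimensional local ring $B$, we set
$\ehk(I)=\lim_{q\to\infty}q^{-d}\length(B/I^{[q]})$. We will use Kunz's formula
\cite[Proposition~2.3]{Kunz}: if an F-finite local domain has dimension $d$,
residue field $k$ and fraction field $K$, then $[K:K^p]=p^d[k:k^p]$.

Fix an F-finite Cohen--Macaulay local ring $(R,\m,k)$ and a system of
parameters $\ul x,\ul y$, where $\ul x=x_1,\ldots,x_c$ and
$\ul y=y_1,\ldots,y_d$. Put
\[
Q=(\ul x,\ul y),\qquad n=\length(R/Q),\qquad
R_\delta=R/(x_1+\delta_1,\ldots,x_c+\delta_c),
\]
so that $R_0=R/(\ul x)$. We only consider $\ul\delta\in\pow{\m Q}{c}$. For
these, $(\ul x+\ul\delta,\ul y)=Q$ by Nakayama's lemma. Hence $R_\delta$ is
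Cohen--Macaulay of dimension $d$, the ideal $QR_\delta=(\ul y)R_\delta$ is
generated by a system of parameters, and
\begin{equation}\label{parameters}
\length(R_\delta/Q^{[q]}R_\delta)=nq^d\quad\text{for all }q.
\end{equation}

\begin{Lemma}\label{upper}
Suppose that $R_0$ is reduced and $d\geq1$. There exist integers $C,N_0\geq0$,
with $\m^{N_0}\subseteq\m Q$, such that
\[
\length(R_\delta/J^{[p]})\leq p^d\length(R_\delta/J)+Cq^{d-1}
\]
for all $\ul\delta\in\pow{\m^{N_0}}{c}$, all $q$, and all ideals $J$ of
$R_\delta$ containing $Q^{[q]}R_\delta$.
\end{Lemma}

\begin{proof}
Let $r=p^d[k:k^p]$. Since $R_0$ is reduced and equidimensional, Kunz's formula
shows that $F_*R_0$ becomes free of rank $r$ over the total ring of fractions
of $R_0$. Clearing denominators, choose $b_1,\ldots,b_r\in F_*R$ whose images
form a basis there. For every $\ul\delta$, these same elements define an exact
sequence
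\begin{equation}\label{sequence}
R_\delta^{\oplus r}\longrightarrow F_*R_\delta\longrightarrow M_\delta
\longrightarrow0.
\end{equation}
By construction $\dim M_0<d$, so we may choose
$\ul t=t_1,\ldots,t_{d-1}\in Q$ such that $C=\length(M_0/(\ul t)M_0)$ is
finite. We have $M_\delta/(\ul t)M_\delta=F_*R/L_\delta$, where
\[
L_\delta=Rb_1+\cdots+Rb_r+(\ul t)F_*R+F_*\big((\ul x+\ul\delta)R\big).
\]
The module $F_*R/\m L_0$ has finite length, so $\m L_0$ contains
$\m^sF_*R=F_*((\m^s)^{[p]})$ for some $s$. Choose $N_0$ with
$\m^{N_0}\subseteq(\m^s)^{[p]}\cap\m Q$. If $\ul\delta\in\pow{\m^{N_0}}{c}$,
then $F_*((\ul\delta)R)\subseteq\m L_0$, and therefore $L_\delta+\m L_0=L_0$.
Nakayama's lemma gives $L_\delta=L_0$.

Now $J$ contains $t_1^q,\ldots,t_{d-1}^q$. Filtering by the $q^{d-1}$ monomials
in $\ul t$ with all exponents less than $q$, we get
\[
\length(M_\delta/JM_\delta)\leq q^{d-1}\length(M_\delta/(\ul t)M_\delta)
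=q^{d-1}\length(F_*R/L_0)=Cq^{d-1}.
\]
Tensoring \eqref{sequence} with $R_\delta/J$ thus gives
\[
[k:k^p]\,\length(R_\delta/J^{[p]})\leq r\,\length(R_\delta/J)+Cq^{d-1},
\]
and it remains to divide by $[k:k^p]\geq1$.
\end{proof}

Applying this one-sided bound to colon ideals makes it two-sided.

\begin{Proposition}\label{uniform}
With the hypotheses and constants of Lemma~\ref{upper}, we have
\[
\left|\ehk(IR_\delta)-q^{-d}\length(R_\delta/I^{[q]}R_\delta)\right|
\leq\frac{nC}{q}
\]
for all $\ul\delta\in\pow{\m^{N_0}}{c}$, all $q$, and all ideals
$Q\subseteq I\subseteq R$.
\end{Proposition}

\begin{proof}
Since $\length(I/Q)\leq n$, we can write $I=(Q,u_1,\ldots,u_n)$. Let
$I_i=(Q,u_1,\ldots,u_i)R_\delta$ for $0\leq i\leq n$, and define ideals of
$R_\delta$ by
\[
J_0(q)=I^{[q]}R_\delta,\qquad
J_i(q)=I_{i-1}^{[q]}:_{R_\delta}u_i^q\quad(1\leq i\leq n).
\]
Set $f_i(q)=q^{-d}\length(R_\delta/J_i(q))$. Each $J_i(q)$ contains
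$Q^{[q]}R_\delta$, and taking $p$th powers shows that
$J_i(q)^{[p]}\subseteq J_i(pq)$. So Lemma~\ref{upper} gives
\begin{equation}\label{differences}
f_i(pq)-f_i(q)\leq\frac{C}{p^dq}\leq\frac{C}{2q}\qquad(0\leq i\leq n).
\end{equation}
On the other hand, $R_\delta/J_i(q)\cong I_i^{[q]}/I_{i-1}^{[q]}$ for
$i\geq1$, so by \eqref{parameters}
\[
f_0(q)+f_1(q)+\cdots+f_n(q)=q^{-d}\length(R_\delta/Q^{[q]}R_\delta)=n.
\]
The $n+1$ differences in \eqref{differences} therefore add up to zero, which
forces $|f_0(pq)-f_0(q)|\leq nC/(2q)$. Summing over $q,pq,p^2q,\ldots$ gives
the assertion.
\end{proof}

\section{Stability of F-rationality}

We now deduce Theorem~\ref{main}, after recalling the invariants in its
statement. A Cohen--Macaulay local ring is \emph{F-rational} if its parameter
ideals are tightly closed. Such a ring is a normal domain
\cite[Theorem~4.2]{HH}.

\begin{Definition}[\cite{HochsterYao,SmirnovTucker}]\label{signature}
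Let $(B,\n)$ be a Cohen--Macaulay local ring, and let $\q$ be an ideal
generated by a full system of parameters. The \emph{F-rational signature} and
the \emph{relative F-rational signature} of $B$ are
\begin{align*}
\rsig(B)&=\inf\left\{\ehk(\q)-\ehk(I)\ \middle|\
\q\subset I,\ \length(I/\q)=1\right\},\\
\csig(B)&=\inf\left\{\frac{\ehk(\q)-\ehk(I)}{\length(I/\q)}\ \middle|\
\q\subsetneq I\subseteq\q:\n\right\}.
\end{align*}
\end{Definition}

As in \cite{DS}, we use two basic properties. Neither number depends on $\q$
(\cite[Section~2]{HochsterYao}, \cite[Section~3]{SmirnovTucker}). If $B$ is
excellent, for instance F-finite, then $B$ is F-rational exactly when
$\rsig(B)>0$ \cite[Theorem~4.1]{HochsterYao}. The second property is needed
only for Corollary~\ref{stability}.

\begin{Theorem}\label{continuity}
Let $(R,\m)$ be an F-finite Cohen--Macaulay local ring, let
$\ul x=x_1,\ldots,x_c\in\m$ be a regular sequence, and let $\sigma$ denote
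either $\rsig$ or $\csig$. There is a constant $D$ such that, for all $N\gg0$
and all $\ul\delta\in\pow{\m^N}{c}$,
\[
\left|\sigma(R/(\ul x+\ul\delta))-\sigma(R/(\ul x))\right|\leq\frac DN.
\]
\end{Theorem}

\begin{proof}
Extend $\ul x$ to a system of parameters $\ul x,\ul y$, and use the notation
of Section~\ref{estimates}. If $d=0$, then $(\ul x+\ul\delta)=Q=(\ul x)$, so
assume that $d\geq1$. We compute $\sigma(R_\delta)$ with $\q=QR_\delta$. By
\eqref{parameters}, it is the infimum of the non-negative numbers
\begin{equation}\label{ratio}
\frac{n-\ehk(IR_\delta)}{\length(I/Q)}
\end{equation}
over a set of ideals $I\supsetneq Q$ of $R$. This set does not depend on
$\ul\delta$, because $R_\delta/QR_\delta=R/Q$.

Suppose first that $R_0$ is reduced, and take $C$ and $N_0$ from
Lemma~\ref{upper}. Let $a=n(c+d)$, so that
$\m^{aq}\subseteq Q^{(c+d)q}\subseteq Q^{[q]}$ for all $q$. Given
$N\geq\max\{N_0,a\}$, choose $q$ with $aq\leq N<apq$. If
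$\ul\delta\in\pow{\m^N}{c}$ and $I\supseteq Q$, then every $\delta_j$ lies in
$I^{[q]}$, so $R_\delta/I^{[q]}R_\delta=R_0/I^{[q]}R_0$. Applying
Proposition~\ref{uniform} to both rings, we obtain
\[
|\ehk(IR_\delta)-\ehk(IR_0)|\leq\frac{2nC}{q}\leq\frac{2apnC}{N}.
\]
The numbers \eqref{ratio}, and hence their infimum, change by at most this
amount.

Suppose now that $R_0$ is not reduced, and pick $u\notin(\ul x)$ with
$u^p\in(\ul x)$. By Krull's intersection theorem, after replacing the $y_j$ by
powers we have $u\notin Q$. After replacing $u$ by a multiple, we may also
assume that $\m u\subseteq Q$, so that $I=(Q,u)$ satisfies $\length(I/Q)=1$.
If $\ul\delta\in\pow{Q^{[p]}}{c}$, then
$u^p\in(\ul x)\subseteq(\ul x+\ul\delta)+Q^{[p]}$. Thus
$I^{[q]}R_\delta=Q^{[q]}R_\delta$ for all $q\geq p$, and \eqref{ratio} vanishes
for this $I$. Hence $\sigma(R_\delta)=0=\sigma(R_0)$.
\end{proof}

For stability one need not assume that $R$ is Cohen--Macaulay, as observed in
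\cite{DS}. We include the short reduction.

\begin{Corollary}\label{stability}
Let $(R,\m)$ be an F-finite local ring, and let $\ul x=x_1,\ldots,x_c$ be part
of a system of parameters. If $R/(\ul x)$ is F-rational, then so is
$R/(\ul x+\ul\delta)$ for all $N\gg0$ and all $\ul\delta\in\pow{\m^N}{c}$.
\end{Corollary}

\begin{proof}
Let $z$ be a parameter in a local ring $S$ such that $S/(z)$ is a domain, and
let $P$ be a prime with $\dim S/P=\dim S$. Then $z\notin P$ and
$\dim S/(P,z)=\dim S/(z)$, so $P\subseteq(z)$. It follows that $P=zP$, hence
$P=0$. Thus $S$ is a domain and $z$ is a non-zero divisor.

Applying this to $x_c,\ldots,x_1$ in turn shows that $\ul x$ is a regular
sequence, so $R$ is Cohen--Macaulay. Since $\rsig(R/(\ul x))>0$,
Theorem~\ref{continuity} gives $\rsig(R/(\ul x+\ul\delta))>0$ for large $N$.
\end{proof}

\section{Comments and further questions}

The order $1/N$ in Theorem~\ref{main} cannot be improved, as an example from
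\cite[Section~4]{PolstraSmirnov} shows. Over an algebraically closed field
$k$, the ring $k[[x,y,t]]/(xy)$ has F-signature $0$, while
$k[[x,y,t]]/(xy+t^N)$ has F-signature $1/N$. These rings are Gorenstein, so
their F-signatures agree with $\rsig$ and $\csig$.

\begin{Remark}
Theorem~\ref{continuity} remains true without F-finiteness. Neither signature
changes under completion, so we may assume that $R$ is complete. The proof used
F-finiteness only through Proposition~\ref{uniform}, when $R/(\ul x)$ is
reduced. In that case the $\Gamma$-construction
\cite[Section~6, in particular Lemma~6.13]{HH} provides a flat local map
$R\to S$ such that $S$ is F-finite with maximal ideal $\m S$, and
$S/(\ul x)S$ is reduced. Then $S$ is Cohen--Macaulay and extension to $S$
preserves lengths, so Proposition~\ref{uniform} for $S$ implies the same
estimate for $R$. Lyu \cite{Lyu} uses this construction to remove F-finiteness
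from other results on $\csig$.
\end{Remark}

Our treatment of non-reduced quotients is special to the signatures, which
vanish there. Lemma~\ref{upper} itself does need a reducedness assumption: in
$k[[y,z]]/(z^2)$, the ideal $J=(y^q,z)$ has colength $q$, while $J^{[p]}$ has
colength $2pq$. So the argument does not settle the following question, which
goes back to \cite[Question~1.1]{PolstraSmirnov} in the case of hypersurfaces.

\begin{Question}
Let $\ul x$ be a regular sequence in an F-finite Cohen--Macaulay local ring
$(R,\m)$ such that $R/(\ul x)$ is not reduced. Is
$\ul\delta\mapsto\ehk(\m R_\delta)$ continuous at $\ul\delta=0$?
\end{Question}

\end{document}
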